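# Thin domains with a variable period: a criterion for homogenization and sharp operator-norm rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem $-\Delta u+u=f$ in the thin domain $0<y<\epsilon H(x,h(x)/\epsilon)$. Arrieta and Villanueva-Pesqueira treated smooth $H$, without a rate, when the phase $h$ has finite level sets and a null critical set. We replace these hypotheses by a necessary and sufficient condition and prove convergence in operator norm. We obtain the sharp rate $\epsilon^{1/k}$ for critical points of order $k$, together with the leading error term, even when $H$ is only semicontinuous in the fast variable. We also correct the homogenized coefficient stated in the arXiv version of their paper. The main tool is an $O(\epsilon)$ reduction to one dimension that holds uniformly over all boundary profiles.

## 1. Introduction

### 1.1 The problem

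Fix $0<g_0<g_1$ and let $0<\epsilon\le1$. A *profile* is a lower semicontinuous function $\mathbb R\to[g_0,g_1]$. Given a profile $g_\epsilon$, put
$$R^\epsilon=\{0<x<1,\ 0<y<\epsilon g_\epsilon(x)\},\qquad \langle u,v\rangle_\epsilon=\frac1\epsilon\int_{R^\epsilon}uv,\qquad \|u\|_\epsilon^2=\langle u,u\rangle_\epsilon .$$
For $f\in L^2(R^\epsilon)$, let $u_\epsilon\in H^1(R^\epsilon)$ solve the Neumann problem
$$\langle\nabla u_\epsilon,\nabla\varphi\rangle_\epsilon+\langle u_\epsilon,\varphi\rangle_\epsilon=\langle f,\varphi\rangle_\epsilon\qquad\text{for all }\varphi\in H^1(R^\epsilon).\tag{1}$$
Put $F(x)=\epsilon^{-1}\int_0^{\epsilon g_\epsilon(x)}f\,dy$. Then $\|F\|_{L^2}\le g_1^{1/2}\|f\|_\epsilon$, and every $F\in L^2(0,1)$ arises from $f=F/g_\epsilon$.

The locally periodic case is
$$g_\epsilon(x)=H\big(x,h(x)/\epsilon\big),\qquad 0<x<1,\tag{2}$$
where $H(x,\cdot)$ maps $\mathbb T=\mathbb R/\mathbb Z$ to $[g_0,g_1]$. Any extension of (2) to a profile may be used, for instance the extension by $g_0$. The boundary $G(x,x/\epsilon)$ of [AV], with $G(x,\cdot)$ of period $l(x)$, corresponds to
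$$h(x)=x/l(x),\qquad H(x,\theta)=G(x,l(x)\theta).$$

### 1.2 Previous results

*Constant period.* The limit is known for periodic profiles [ACPS], including non-smooth ones [AV2]. It is also known for smooth profiles with slowly varying shape [AP], and for variable coefficients and higher-dimensional cross-sections [P].

*Variable period.* The most general statement I know is [AV, Theorem 5.1]. It assumes that $G$ is smooth and that

> **(H)** $l$ is $C^1$ and lies between two positive constants, all level sets of $h=x/l$ are finite, and $|\{h'=0\}|=0$.

It asserts weak convergence of the unfolded solutions and gradients. A corrector result follows there, with no rate.

*Error estimates.* These are available for regular geometries with a constant period [MP, PS]; see [S] for a recent version on the sphere. For example, Pereira and Silva [PS] prove an $O(\epsilon^{1/2})$ corrector estimate in $H^1$ for a periodic $C^1$ profile and $f\in W^{2,\infty}(0,1)$. Operator-norm estimates are known for oscillating strips of fixed width [BCFP] and for locally periodic coefficients on a fixed domain (see [LP]).

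For (1)–(2), I know of no earlier rate when $h$ has critical points or $H$ is rough, and of no convergence criterion when $|\{h'=0\}|>0$.

### 1.3 New results

For measurable $r,m$ with $1/g_1\le r\le1/g_0$ and $g_0\le m\le g_1$, define $K[r,m]F=v$ by
$$v'=rp,\qquad -p'+mv=F\ \text{ in }(0,1),\qquad p(0)=p(1)=0 .\tag{3}$$
We call $p$ the *flux* of $v$. The operator $K[r,m]$ is compact, symmetric and injective on $L^2(0,1)$, and $K[r,m]m=1$.

For a profile $\gamma$ let $\Omega_\gamma=\{(s,z):0<z<\gamma(s)\}$. Its *stream function* $\Psi_\gamma$ is the bounded harmonic function in $\Omega_\gamma$ equal to $0$ on $\{z=0\}$ and to $1$ on the rest of the boundary. We extend it by $1$ above the graph. With $b=g_0/2$, put
$$\sigma_\gamma=(\partial_z\Psi_\gamma,-\partial_s\Psi_\gamma),\qquad \rho_\gamma(s)=\Psi_\gamma(s,b)/b .$$
For $\gamma_\epsilon(s)=g_\epsilon(\epsilon s)$, write $r_\epsilon(x)=\rho_{\gamma_\epsilon}(x/\epsilon)$ and $\sigma^\epsilon(x,y)=\sigma_{\gamma_\epsilon}(x/\epsilon,y/\epsilon)$.

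**Theorem A (arbitrary profiles).** Let $g_\epsilon$ be any profile, and let $v_\epsilon=K[r_\epsilon,g_\epsilon]F$ have flux $p_\epsilon$. Then
$$\|u_\epsilon-v_\epsilon\|_\epsilon+\|\nabla u_\epsilon-p_\epsilon\sigma^\epsilon\|_\epsilon\le C\epsilon\|f\|_\epsilon ,$$
where $C$ depends only on $g_0$ and $g_1$.

Now assume (2). Let $Y(x)=\{(\theta,z)\in\mathbb T\times\mathbb R:0<z<H(x,\theta)\}$. Define
$$A(x,\kappa)=\inf_{\phi\in H^1(Y(x))}\int_{Y(x)}(1+\kappa\,\partial_\theta\phi)^2+(\partial_z\phi)^2\qquad(\kappa\ne0),\tag{4}$$
and $A(x,0)=\big(\int_{\mathbb T}d\theta/H(x,\theta)\big)^{-1}$. The homogenized problem is
$$-(au')'+mu=F,\quad au'|_{x=0,1}=0,\qquad a(x)=A(x,h'(x)),\quad m(x)=\int_{\mathbb T}H(x,\theta)\,d\theta .\tag{5}$$
We write $K=K[1/a,m]$, $u=KF$ and $p=au'$. The operator-norm error is
$$\mathcal E(\epsilon)=\sup_{\|f\|_\epsilon\le1}\|u_\epsilon-u\|_\epsilon .$$
The *frozen profile* is $\gamma_{x,\kappa,\theta}(s)=H(x,\theta+\kappa s)$, and $\sigma_{x,\kappa,\theta}$ denotes its field $\sigma$.

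**Theorem B (criterion).** Let $H$ be continuous on $(0,1)\times\mathbb T$. Let $h$ be continuous and a.e. differentiable on $(0,1)$, with $h\ne0$ a.e. and $|\{h'\neq0\}|>0$. Put
$$Z=\{x:\ h'(x)=0\text{ and }H(x,\cdot)\text{ is not constant}\}.$$
The following are equivalent.

(a) $\int_Ze^{ith(x)}dx\to0$ as $t\to\infty$. That is, the image of $dx|_Z$ under $h$ is a Rajchman measure.

(b) $\mathcal E(\epsilon)\to0$ as $\epsilon\to0$.

(c) For each fixed $f=f(x)\in L^2(0,1)$ there is some $u_f\in L^2(0,1)$ with $\|u_\epsilon-u_f\|_\epsilon\to0$.

If they hold and $\nabla u_\epsilon$ is extended by zero, then for every $L>0$, uniformly in $\|f\|_\epsilon\le1$,
$$\int_0^1\!\!\int_{-L}^L\!\int_0^{g_1}\big|\nabla u_\epsilon(x+\epsilon s,\epsilon z)-p(x)\,\sigma_{x,h'(x),h(x)/\epsilon}(s,z)\big|^2dz\,ds\,dx\to0 .\tag{6}$$

The assumptions on $h$ hold for **every** $C^1$ period $l$ lying between two positive constants. Hypothesis (H) gives $|Z|=0$, so (a) holds trivially, and finiteness of the level sets is not needed. When $|Z|>0$, both convergence and non-convergence occur (Section 4). Statement (6) is strong convergence of the unfolded gradient.

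For the rates we assume:

> **(R)** On $[0,1]\times\mathbb T$, $H$ is lower semicontinuous in $\theta$, and Lipschitz in $x$ uniformly in $\theta$.

This allows vertical walls, slits and fractal graphs.

**Theorem C (rate).** Assume (R). Let $h$ be Lipschitz with $h'$ of bounded variation. Suppose that $[0,1]$ splits into finitely many intervals, on each of which $h'$ either is monotone, or has one sign and is bounded away from zero. Put
$$Q(\epsilon)=\sup_{c\in\mathbb R}\big|\{x\in[0,1]:|h(x)-c|\le\epsilon\}\big| .$$
Then
$$\|u_\epsilon-u\|_\epsilon+\|\nabla u_\epsilon-p\,\sigma^\epsilon\|_\epsilon\le C\,Q(\epsilon)\,\|f\|_\epsilon .$$

In the periodic case, with the periodic extension of $g_\epsilon$, the field $p\sigma^\epsilon$ is the classical corrected gradient (Lemma 3). So even there Theorem C improves the gradient error $\epsilon^{1/2}$ of [PS] to $\epsilon$, for all $L^2$ data.

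**Theorem D (sharpness and leading term).** Assume (R).

(i) Let $h\in C^2[0,1]$ have no critical point, and let $H(x,\cdot)$ be nonconstant for some $x$. Then $c\epsilon\le\mathcal E(\epsilon)\le C\epsilon$ for small $\epsilon$, with $c>0$.

(ii) Let $k\ge2$ and $h\in C^k[0,1]$, with $|h'|+\dots+|h^{(k)}|>0$ on $[0,1]$. Then $\mathcal E(\epsilon)\le C\epsilon^{1/k}$. More precisely, let $x_j$ be the finitely many points where $h'=\dots=h^{(k-1)}=0$. Put $c_j=h^{(k)}(x_j)/k!$ and
$$\alpha_j(\theta)=\int\Big(\frac1{H(x_j,\theta+c_jt^k)}-\frac1{A(x_j,0)}\Big)dt,\qquad \beta_j(\theta)=\int\big(H(x_j,\theta+c_jt^k)-m(x_j)\big)dt .$$
These are improper integrals over $\mathbb R$, or over the inward half-line if $x_j\in\{0,1\}$. Let $\Gamma_j,\Pi_j\in L^2(0,1)$ represent the functionals $F\mapsto u(x_j)$ and $F\mapsto p(x_j)$. Then, in $\|\cdot\|_\epsilon$ and uniformly in $\|f\|_\epsilon\le1$,
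$$u_\epsilon=u+\epsilon^{1/k}\sum_j\Big[\alpha_j\Big(\frac{h(x_j)}\epsilon\Big)p(x_j)\,\Pi_j-\beta_j\Big(\frac{h(x_j)}\epsilon\Big)u(x_j)\,\Gamma_j\Big]+o(\epsilon^{1/k}).\tag{7}$$
If for some $j$ we have $h(x_j)\ne0$ and $H(x_j,\cdot)$ is not a.e. constant, then $\limsup_{\epsilon\to0}\epsilon^{-1/k}\mathcal E(\epsilon)>0$.

### 1.4 A correction to the coefficient in [AV]

This subsection concerns the arXiv version of [AV]; I have not compared it with the journal version. The coefficient in its Theorem 5.1 is $A(x,1/l(x))$, whereas (5) has $A(x,h'(x))$. The reason for the difference is that the boundary near $x$ has period $\epsilon/|h'(x)|$, not $\epsilon l(x)$.

By Lemma 3, $A(x,\kappa)$ is strictly decreasing in $|\kappa|>0$ unless $H(x,\cdot)$ is constant. Take $l(x)=1+x$ and $G(x,y)=2+\cos(2\pi y/l(x))$, which satisfy (H). Then
$$a(x)=A\big(x,(1+x)^{-2}\big)>A\big(x,(1+x)^{-1}\big)\qquad(0<x<1),$$
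so the limit stated there fails in this example.

The gap is in the test function $\epsilon\psi(x,x/\epsilon,y/\epsilon)$, where $\psi=\Phi(x,y_1/l(x),y_2)$ with $\Phi$ of period $1$ in its second variable. The term $\epsilon\partial_x\psi$ is discarded. But at $y_1=x/\epsilon$ it equals $\epsilon\partial_x\Phi-(xl'/l)\,\partial_{y_1}\psi$, which is of order one.

As an independent check, suppose $h'>0$. The substitution $x_1=h(x)$ in the introduction of [AV] gives a constant-period problem with matrix $\operatorname{diag}(h',1/h')$. Its standard cell problem, as in [P], is (4) with $\kappa=h'$. For constant $l$ the two coefficients agree.

### 1.5 Methods and conventions

The proofs use several classical ideas: planar duality through a stream function (as in Keller's theorem), harmonic coordinates, smoothing of the slow factor in a corrector (Griso, Zhikov–Pastukhova), van der Corput's argument, and elementary properties of Rajchman measures [L].

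Constants $C$ never depend on $\epsilon$ or $f$. In Sections 2 and 3 they depend only on $g_0,g_1$.

## 2. The stream function

### 2.1 Basic facts

Every boundary point of $\Omega_\gamma$ is the endpoint of a segment in the complement, so it is regular for the Dirichlet problem [GT, §2.8]. Perron's method therefore gives $\Psi=\Psi_\gamma$, continuous up to the boundary. The maximum principle holds for bounded harmonic functions in $\Omega_\gamma$, by comparison with small multiples of $\cosh(s/g_1)\cos(z/g_1)$. Hence $\Psi$ is unique, decreases when $\gamma$ increases, and satisfies $z/g_1\le\Psi\le z/g_0$ in $\Omega_\gamma$. In particular,
$$1/g_1\le\rho_\gamma\le1/g_0 .$$

Extend $\Psi$ oddly to $z<0$. It is harmonic in $\{|z|<\gamma(s)\}$, so its first and second derivatives are bounded by $C$ on $|z|\le b$.

Let $\eta\in C_c^\infty(\{z>-g_0\})$. Test $\Delta\Psi=0$ with $\eta(1-\Psi-t)_+$ and let $t\downarrow0$. This gives $\Psi\in H^1_{\rm loc}$ and
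$$\int\eta|\nabla\Psi|^2=\frac12\int(1-\Psi)^2\Delta\eta,\qquad\text{hence}\qquad\sup_{s_0}\int_{s_0}^{s_0+1}\!\!\int_0^{g_1}|\nabla\Psi|^2\le C .\tag{8}$$

Write $M\phi(s)=b^{-1}\int_0^b\phi(s,z)\,dz$. On each vertical segment,
$$\int_0^{\gamma(s)}|\phi-M\phi|^2dz\le g_1^2\int_0^{\gamma(s)}|\partial_z\phi|^2dz .\tag{9}$$
Since $\Omega_\gamma$ is simply connected, $\sigma_\gamma=\nabla U$ for a harmonic function $U$. We have $(MU)'=M\partial_z\Psi=\rho_\gamma$. Thus $\chi=U-MU$ satisfies
$$\nabla\chi=\sigma_\gamma-\rho_\gamma e_1,\qquad\int_0^{\gamma(s)}\chi^2dz\le g_1^2\int_0^{\gamma(s)}|\sigma_\gamma|^2dz .\tag{10}$$

We need two more facts.

**Jacobian identity.** On any bounded open set, an $H^1$ function $W$ that is continuous up to the boundary and vanishes there belongs to $H_0^1$, by truncation. Approximating it by test functions gives
$$\int(\partial_2W\,\partial_1\varphi-\partial_1W\,\partial_2\varphi)=0\qquad\text{for all }\varphi\in H^1.\tag{11}$$

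**Rigidity.** If $\rho_\gamma$ is constant on an interval, then $\gamma$ is constant. Indeed, $\rho_\gamma\equiv c$ by analyticity. So $\Psi=cz$ for $0<z<b$, and hence in all of $\Omega_\gamma$. Continuity at $(s,\gamma(s))$ gives $c\gamma(s)=1$.

### 2.2 Stability

Put $\lambda=1/(8g_1)$.

**Lemma 1.** Let $\gamma,\tilde\gamma$ be profiles. Let $\tau:\mathbb R\to\mathbb R$ be Lipschitz with $\tau(0)=0$ and $1/2\le\tau'\le2$. Suppose that
$$|\tau'(s)-1|\le\delta e^{\lambda|s|}\ \text{ a.e.},\qquad|\tilde\gamma(\tau(s))-\gamma(s)|\le\delta e^{\lambda|s|}\ \text{ for all }s .$$
Then $|\rho_{\tilde\gamma}(0)-\rho_\gamma(0)|\le C\delta$.

*Proof.* We may assume that $\delta$ is small. Put
$$\nu(s)=\min\{\delta e^{\lambda|s|}/g_0,\ \log(g_1/g_0)\},\qquad T_\pm(s,z)=(\tau(s),e^{\pm\nu(s)}z).$$
Then $T_\pm\Omega_\gamma=\Omega_{\gamma_\pm}$, where $\gamma_-\le\tilde\gamma\le\gamma_+$. The functions $\gamma_\pm$ are lower semicontinuous with values in $[g_0^2/g_1,g_1^2/g_0]$, so their stream functions also satisfy the bound in (8). Since $\Psi_{\gamma_+}\le\Psi_{\tilde\gamma}\le\Psi_{\gamma_-}$ for $z>0$, it suffices to prove
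$$|\Psi_{\gamma_\pm}(0,b)-\Psi_\gamma(0,b)|\le C\delta .$$

Fix a sign and write $T=T_\pm$. Because $|\nu'|\le\lambda\nu$, the matrices $DT$ and $DT^{-1}$ are bounded by $C$ in $\Omega_\gamma$, and $|DT-I|\le C\delta e^{\lambda|s|}$. The function $V=\Psi_{\gamma_\pm}\circ T$ obeys the energy bound in (8). It solves $\operatorname{div}(B\nabla V)=0$ in $\Omega_\gamma$, where
$$B=(\det DT)(DT^{\mathsf T}DT)^{-1},\qquad|B-I|\le C\delta e^{\lambda|s|}.$$

The difference $w=V-\Psi_\gamma$ is bounded and continuous, and it vanishes on $\partial\Omega_\gamma$. Let $\omega=e^{-4\lambda|s|}$, and let $\|\cdot\|_\omega$ be the norm of $L^2(\Omega_\gamma,\omega)$. Test both equations with $\omega w$, which is justified by cutting off at large $|s|$. We get
$$\int\nabla w\cdot\nabla(\omega w)=\int(I-B)\nabla V\cdot\nabla(\omega w).$$
Since $w=0$ on $z=0$, we have $\|w\|_\omega\le g_1\|\nabla w\|_\omega$. Also $4\lambda g_1=1/2$. Therefore
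$$\|\nabla w\|_\omega^2\le9\|(I-B)\nabla V\|_\omega^2\le C\delta^2\int e^{-2\lambda|s|}|\nabla V|^2\le C\delta^2 .$$
So $\|w\|_{L^2}\le C\delta$ on the disc of centre $(0,b)$ and radius $b/4$. On this disc $|T-\mathrm{id}|\le C\delta$, and interior gradient bounds give $|V-\Psi_{\gamma_\pm}|\le C\delta$. The mean value property of $\Psi_{\gamma_\pm}-\Psi_\gamma$ finishes the proof. ∎

Taking $\tau=\mathrm{id}$ and translating, we obtain
$$\gamma_n-\tilde\gamma_n\to0\text{ locally uniformly}\quad\Longrightarrow\quad\rho_{\gamma_n}-\rho_{\tilde\gamma_n}\to0\text{ pointwise}.\tag{12}$$

**Lemma 2.** Let $\gamma_n,\gamma$ be profiles. Suppose that either

1. $\gamma_n\to\gamma$ locally uniformly; or
2. $\gamma\equiv c$, $\gamma_n\to c$ in $L^1_{\rm loc}$, and $(c-\gamma_n)_+\to0$ locally uniformly.

Then $\rho_{\gamma_n}\to\rho_\gamma$ pointwise, and $\sigma_{\gamma_n}\to\sigma_\gamma$ in $L^2((-L,L)\times(0,g_1))$ for every $L$.

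*Proof.* By (8), every subsequence of $\Psi_{\gamma_n}$ has a further subsequence converging to some $\Psi_*$ weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$, and locally uniformly in $\{|z|<\gamma(s)\}$. The limit is bounded and harmonic in that set. It vanishes on $z=0$ and equals $1$ a.e. above the graph of $\gamma$.

In case 1, (12) gives $\Psi_*=\Psi_\gamma$ on $z=b$. So they agree for $0<z<b$, and in $\Omega_\gamma$ by analyticity. In case 2, $\Psi_*$ has trace $1$ on $z=c$, so $\Psi_*=z/c$ in the strip, by reflection and Liouville's theorem.

Thus $\Psi_*=\Psi_\gamma$ in both cases. The identity in (8) then gives convergence of the local energies, and hence strong convergence of the gradients. ∎

### 2.3 The cell problem

For $H(x,\cdot)$ lower semicontinuous, put $\mathcal R(x,\kappa,\theta)=\rho_{\gamma_{x,\kappa,\theta}}(0)$. Then
$$\rho_{\gamma_{x,\kappa,\theta}}(s)=\mathcal R(x,\kappa,\theta+\kappa s),\qquad\mathcal R(x,0,\theta)=1/H(x,\theta).$$

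**Lemma 3.** For every $\kappa$,
$$\int_{\mathbb T}\mathcal R(x,\kappa,\theta)\,d\theta=1/A(x,\kappa).$$
For $\kappa\ne0$, problem (4) has a minimizer $\phi$, and
$$A(x,\kappa)\,\sigma_{x,\kappa,\theta}(s,z)=(1+\kappa\partial_\theta\phi,\ \partial_z\phi)(\theta+\kappa s,z).$$
If $H(x,\cdot)$ is not constant, then $A(x,\kappa)$ is strictly decreasing in $|\kappa|>0$.

*Proof.* For $\kappa=0$ the formula is the definition of $A$. Let $\kappa\ne0$, let $\gamma=\gamma_{x,\kappa,\theta}$, and let $\mathcal C$ be the quotient of $\Omega_\gamma$ by the period $1/|\kappa|$. By a change of variables,
$$A(x,\kappa)=|\kappa|\inf_{\phi\in H^1(\mathcal C)}\int_{\mathcal C}|e_1+\nabla\phi|^2 .$$
By uniqueness, $\Psi_\gamma$ is periodic. Apply (11) on $\mathcal C$ with $W=\Psi_\gamma-\min(z/b,1)$. For every $\phi\in H^1(\mathcal C)$ this gives
$$\int_{\mathcal C}\sigma_\gamma\cdot\nabla\phi=\int_0^{1/|\kappa|}(M\phi)'\,ds=0 .$$

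Let $\bar\rho$ be the mean of $\rho_\gamma$. Since $(MU)'=\rho_\gamma$, the function $U/\bar\rho-s$ is periodic, and it lies in $H^1(\mathcal C)$ by (8) and (10). By the last display it is a minimizer, and
$$A(x,\kappa)=\frac{|\kappa|}{\bar\rho}\int_{\mathcal C}\partial_z\Psi_\gamma=\frac1{\bar\rho}.$$

Finally, $A$ is even in $\kappa$. Let $0<\kappa<\kappa'$ and let $\phi$ minimize (4) for $\kappa$. The competitor $\kappa\phi/\kappa'$ gives
$$A(x,\kappa')\le A(x,\kappa)-\Big(1-\frac{\kappa^2}{\kappa'^2}\Big)\int_{Y(x)}(\partial_z\phi)^2 .$$
If the last integral vanishes, then $\partial_s\Psi_\gamma=0$, and $H(x,\cdot)$ is constant by rigidity. ∎

In particular $g_0\le a\le g_1$, so $K$ is well defined.

## 3. Reduction to one dimension

**Proof of Theorem A.** Let $\|f\|_\epsilon\le1$. In this proof write $v,p$ for $v_\epsilon,p_\epsilon$, and let $\Psi,\chi$ belong to $\gamma_\epsilon$. The energy estimate for (3) gives $\|v\|_{H^1}+\|p\|_{H^1}\le C$.

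*Step 1: $p\sigma^\epsilon$ is almost a gradient.* Divide $[0,1]$ into $\lceil1/\epsilon\rceil$ equal intervals $J$, and let $\tilde p$ be the piecewise affine interpolant of $p$. Then $|\tilde p|\le C$, and
$$\sup_J\big(|p-\tilde p|^2+\epsilon^2|\tilde p'|^2\big)\le C\epsilon\int_J|p'|^2 .$$
Put $\chi^\epsilon(x,y)=\chi(x/\epsilon,y/\epsilon)$. By (8) and (10),
$$\frac1\epsilon\int_{R^\epsilon\cap\{x\in J\}}\big(1+|\sigma^\epsilon|^2+|\chi^\epsilon|^2\big)\le C\epsilon .$$
The function $\tilde u=v+\epsilon\tilde p\chi^\epsilon$ belongs to $H^1(R^\epsilon)$. From $v'=r_\epsilon p$ and (10),
$$\nabla\tilde u-p\sigma^\epsilon=(\tilde p-p)(\sigma^\epsilon-r_\epsilon e_1)+\epsilon\tilde p'\chi^\epsilon e_1 .$$
Summing over $J$ gives
$$\|\tilde u-v\|_\epsilon+\|\nabla\tilde u-p\sigma^\epsilon\|_\epsilon\le C\epsilon .\tag{13}$$

*Step 2: $p\sigma^\epsilon$ almost satisfies the equation.* The function
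$$W=\epsilon\,p(x)\big[\Psi(x/\epsilon,y/\epsilon)-\min\{y/(\epsilon b),1\}\big]$$
is continuous, lies in $H^1(R^\epsilon)$, and vanishes on $\partial R^\epsilon$. On the two ends this uses $p(0)=p(1)=0$. The bracket is bounded by $1$.

Let $\varphi\in H^1(R^\epsilon)$ and $\bar\varphi=(\epsilon b)^{-1}\int_0^{\epsilon b}\varphi\,dy$. Identity (11) gives
$$\langle p\sigma^\epsilon,\nabla\varphi\rangle_\epsilon=\int_0^1p\bar\varphi'\,dx+O\big(\epsilon\|p'\|_{L^2}\|\partial_y\varphi\|_\epsilon\big).$$
By (3) and then (9),
$$\int_0^1p\bar\varphi'=\int_0^1(F-g_\epsilon v)\bar\varphi=\langle f-v,\bar\varphi\rangle_\epsilon=\langle f-v,\varphi\rangle_\epsilon+O(\epsilon\|\partial_y\varphi\|_\epsilon).$$

*Step 3.* Combining Step 2 with (1) and (13), we get
$$|\langle\nabla(u_\epsilon-\tilde u),\nabla\varphi\rangle_\epsilon+\langle u_\epsilon-\tilde u,\varphi\rangle_\epsilon|\le C\epsilon(\|\varphi\|_\epsilon+\|\nabla\varphi\|_\epsilon).$$
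Take $\varphi=u_\epsilon-\tilde u$ and use (13) again. ∎

Next we compare two one-dimensional problems. Put $\|q\|_*=\sup_x|\int_0^xq|$. By Arzelà–Ascoli, a bounded sequence tending to $0$ weakly-$*$ in $L^\infty$ also tends to $0$ in $\|\cdot\|_*$.

**Lemma 4.** For $i=1,2$, let $K_i=K[r_i,m_i]$, and let $v_i=K_iF_i$ have flux $p_i$. Then
$$\int_0^1F_2\,(K_1-K_2)F_1=\int_0^1(r_1-r_2)p_1p_2-\int_0^1(m_1-m_2)v_1v_2 .\tag{14}$$
If $F_1=F_2=F$, then
$$\|v_1-v_2\|_\infty+\|p_1-p_2\|_\infty\le C(\|r_1-r_2\|_*+\|m_1-m_2\|_*)\|F\|_{L^1}.$$

*Proof.* Integration by parts gives
$$\int F_2v_1=\int(r_1p_1p_2+m_2v_1v_2),\qquad\int F_1v_2=\int(r_2p_1p_2+m_1v_1v_2).$$
Subtracting and using the symmetry of $K_2$ proves (14).

Since $H^1(0,1)\subset L^\infty$, the energy estimate gives $\|v_i\|_{W^{1,1}}+\|p_i\|_{W^{1,1}}\le C\|F_i\|_{L^1}$. Integrate the right side of (14) by parts and take the supremum over $\|F_2\|_{L^1}\le1$. This bounds $\|(K_1-K_2)F\|_\infty$. For the flux, use
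$$(p_1-p_2)(x)=\int_0^x\big[(m_1-m_2)v_1+m_2(v_1-v_2)\big].\qquad∎$$

In case (2), put $d_\epsilon=\|r_\epsilon-1/a\|_*+\|g_\epsilon-m\|_*$. Since $\|\sigma^\epsilon\|_\epsilon\le C$, Theorem A and Lemma 4 give
$$\|u_\epsilon-u\|_\epsilon+\|\nabla u_\epsilon-p\sigma^\epsilon\|_\epsilon\le C(\epsilon+d_\epsilon)\|f\|_\epsilon .\tag{15}$$

## 4. Proof of Theorem B

**Averaging sets.** Call a measurable set $E\subset(0,1)$ *averaging* if $\int_Ee^{ith}dx\to0$ as $|t|\to\infty$. In that case
$$\int_E\phi\, e^{ith}dx\to0\qquad\text{for every }\phi\in L^1(E).$$
To see this, let $\mu$ be the image of $dx|_E$ under $h$. The image of $\phi\,dx|_E$ has a density in $L^1(\mu)$. The claim is clear for the densities $\xi\mapsto e^{i\tau\xi}$, and these span a dense subspace of $L^1(\mu)$. It follows that measurable subsets and countable unions of averaging sets are averaging.

If $E$ is averaging and $\Phi(x,\theta)$ is bounded, measurable in $x$ and continuous in $\theta\in\mathbb T$, then
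$$\Phi(x,h(x)/\epsilon)\overset*\rightharpoonup\int_{\mathbb T}\Phi(x,\theta)\,d\theta\qquad\text{in }L^\infty(E).\tag{16}$$
Indeed, (16) holds for the Fejér means $\Phi_n$ in $\theta$, and $\int\sup_\theta|\Phi-\Phi_n|\,dx\to0$ by dominated convergence.

The set $\{h'\ne0\}$ is averaging. It is covered by the sets
$$E_n=\{x:\ |h(x')-h(x)|\ge|x'-x|/n\ \text{ for all }x'\in(0,1)\text{ with }|x'-x|<1/n\}.$$
On a piece of $E_n$ of diameter less than $1/n$, the map $h$ has a Lipschitz inverse. The image measure is therefore absolutely continuous, and the Riemann–Lebesgue lemma applies.

**(a) ⇒ (b).** By (12), $\mathcal R$ is continuous. At every point $x$ where $h$ is differentiable,
$$g_\epsilon(x+\epsilon s)-H\big(x,h(x)/\epsilon+h'(x)s\big)\to0\quad\text{locally uniformly in }s.\tag{17}$$
By (12) again, $r_\epsilon(x)-\mathcal R(x,h'(x),h(x)/\epsilon)\to0$ a.e.

Apply (16) on $Z\cup\{h'\ne0\}$ to $H(x,\theta)$ and to $\mathcal R(x,h'(x),\theta)$. At almost every other $x$, neither function depends on $\theta$. With Lemma 3, this gives $g_\epsilon\overset*\rightharpoonup m$ and $r_\epsilon\overset*\rightharpoonup1/a$. So $d_\epsilon\to0$, and (15) gives (b).

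**(a) ⇒ (6).** By (15) and Fubini's theorem, we may replace $\nabla u_\epsilon(x+\epsilon s,\epsilon z)$ in (6) by $p(x+\epsilon s)\,\sigma_{\gamma_\epsilon}(x/\epsilon+s,z)$, with $p$ extended by zero. Since $|p(x+\epsilon s)-p(x)|\le C(\epsilon L)^{1/2}$, we may then replace $p(x+\epsilon s)$ by $p(x)$.

Fix $x$ as in (17), and a sequence $\epsilon\to0$ along which $h(x)/\epsilon\to\theta$ in $\mathbb T$. Both profiles in (17) converge locally uniformly to $\gamma_{x,h'(x),\theta}$. By Lemma 2, the difference of their fields tends to $0$ in $L^2((-L,L)\times(0,g_1))$. By compactness of $\mathbb T$, this holds for the whole family. Dominated convergence in $x$, using (8) and $|p|\le C$, gives (6).

**(b) ⇒ (c).** For $f=1$ we have $u_\epsilon=1$ and $F=g_\epsilon$. So $Kg_\epsilon\to1=Km$. Since $K$ is compact and injective, $g_\epsilon\overset*\rightharpoonup m$. For any $f\in L^2(0,1)$ we then have $K(g_\epsilon f)\to K(mf)$, and (c) follows from (b).

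**(c) ⇒ (a).** We first show that $g_\epsilon$ has a weak-$*$ limit. Let $(r_1,m_1)$ and $(r_2,m_2)$ be weak-$*$ limit points of $(r_\epsilon,g_\epsilon)$, and let $K_i=K[r_i,m_i]$. Theorem A, Lemma 4 and compactness of $K_i$ give
$$u_f=K_1(m_1f)=K_2(m_2f)\qquad\text{for all }f\in L^2(0,1).$$
Using symmetry and $K_2m_2=1$, we get
$$\int m_2f=\int m_2K_2(m_2f)=\int m_2K_1(m_1f)=\int m_1f\,K_1m_2 .$$
So $v=K_1m_2$ satisfies $m_1v=m_2$. By (3) its flux vanishes, so $v$ is constant. On $\{h'\ne0\}$, which has positive measure, (16) gives $m_1=m_2=m$. Hence $v=1$ and $m_1=m_2$. Thus $H(x,th(x))\overset*\rightharpoonup m_1$ as $t\to\infty$.

Now we isolate one Fourier coefficient $H_n(x)$ of $H(x,\cdot)$, with $n\ge1$. Let $I$ be a compact interval with rational endpoints such that $0\notin I$ and $nI\cap jI=\emptyset$ for all integers $j\ne n$. For each $n$, such intervals cover $\mathbb R\setminus\{0\}$. Choose a Schwartz function $\varphi$ such that $\int\varphi(\tau)e^{2\pi i\tau\xi}d\tau$ equals $1$ on $nI$ and $0$ on every other $jI$. In particular $\int\varphi=0$.

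When $h(x)\in I$, uniform approximation by trigonometric polynomials gives
$$H_n(x)e^{2\pi inth(x)}=\int_{\mathbb R}\varphi(\tau)\,H\big(x,(t+\tau)h(x)\big)\,d\tau .$$
By dominated convergence in $\tau$, the right side tends weakly-$*$ to $m_1\int\varphi=0$. For $N\in\mathbb N$, let $E=\{h\in I,\ |H_n|>1/N\}$. Testing with $\mathbf 1_E/H_n$ shows that $E$ is averaging. Countably many such sets cover $Z$ up to a null set, so $Z$ is averaging. ∎

**Both alternatives occur with $|Z|>0$.** Let $\mu$ be a nonatomic probability measure on a compact null set $S\subset[1,2]$. Choose a continuous integrable $w:[0,3]\to[1,\infty]$ that equals $1$ near $0$ and is infinite exactly on $S$. Define $h:[0,1]\to[0,3]$ by
$$h^{-1}(\xi)=c\Big(\mu([0,\xi])+\int_0^\xi w\Big),$$
where $c$ is chosen so that $h^{-1}(3)=1$. Then $h$ is strictly increasing and $C^1$, with $h'=1/(c\,w\circ h)$. The period $l=x/h$ is positive and $C^1$ on $[0,1]$.

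For $H=2+\cos2\pi\theta$ we have $Z=h^{-1}(S)$, and the image of $dx|_Z$ is $c\mu$. If $\mu$ is a translate of the middle-thirds Cantor measure, its Fourier transform does not tend to zero, and homogenization fails. If $\mu$ is Menshov's Rajchman measure on a compact null set (see [L]), homogenization holds.

## 5. Proof of Theorem C

Assume (R), and take the right-continuous representative of $h'$. If $\kappa\kappa'>0$, then
$$|\mathcal R(x,\kappa,\theta)-\mathcal R(x',\kappa',\theta)|\le C\big(|x-x'|+|\log(\kappa/\kappa')|\big).\tag{18}$$
For $\kappa/\kappa'\in[1/2,2]$ this is Lemma 1 with $\tau(s)=\kappa s/\kappa'$, and otherwise it is trivial. Since each $\rho_\gamma$ is continuous, $\mathcal R$ is jointly continuous on $\{\kappa\ne0\}$.

**Lemma 5.** Let $I\subset(0,1)$ be an open interval on which $h'$ has one sign and is bounded away from zero. Put $N(I)=\sup_I|1/h'|+\operatorname{Var}_I(1/h')$. Then, with $C$ independent of $I$,
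$$\int_I\big|r_\epsilon(x)-\mathcal R(x,h'(x),h(x)/\epsilon)\big|\,dx\le C\epsilon\,(1+\operatorname{Var}_I\log|h'|),\tag{19}$$
$$\Big|\int_I(r_\epsilon-1/a)\Big|+\Big|\int_I(g_\epsilon-m)\Big|\le C\epsilon N(I).\tag{20}$$

*Proof.* Put $q=\log|h'|$ and
$$\omega(x)=\int_Ie^{-\lambda|x'-x|/\epsilon}\,|dq|(x').$$
Then $\int_I\omega\le C\epsilon\operatorname{Var}_Iq$. Also $|q(x+\epsilon s)-q(x)|\le\omega(x)e^{\lambda|s|}$ whenever $x$ and $x+\epsilon s$ lie in $I$.

Fix $x\in I$. Let $L\ge0$ be the largest number such that, for all $|s|<L$, we have $x+\epsilon s\in I$ and $|q(x+\epsilon s)-q(x)|\le\log2$. By maximality,
$$e^{-\lambda L}\le e^{-\lambda\operatorname{dist}(x,\partial I)/\epsilon}+\omega(x)/\log2 .$$
Define $\tau$ by $\tau(0)=0$, $\tau'(s)=h'(x+\epsilon s)/h'(x)$ for $|s|<L$, and $\tau'=1$ elsewhere. Then $1/2\le\tau'\le2$ and $|\tau'-1|\le2\omega(x)e^{\lambda|s|}$.

Let $\gamma(s)=g_\epsilon(x+\epsilon s)$ and $\tilde\gamma=\gamma_{x,h'(x),h(x)/\epsilon}$. For $|s|<L$,
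$$\tilde\gamma(\tau(s))=H\big(x,h(x+\epsilon s)/\epsilon\big),$$
which differs from $\gamma(s)$ by at most $C\epsilon|s|$. For $|s|\ge L$, the difference $|\tilde\gamma(\tau(s))-\gamma(s)|$ is at most $g_1\le g_1e^{-\lambda L}e^{\lambda|s|}$. Lemma 1 gives
$$\big|r_\epsilon(x)-\mathcal R(x,h'(x),h(x)/\epsilon)\big|\le C\big(\epsilon+\omega(x)+e^{-\lambda\operatorname{dist}(x,\partial I)/\epsilon}\big).\tag{21}$$
Integrating proves (19). Since $h'$ is bounded, the right side of (19) is at most $C\epsilon N(I)$.

Let $\Phi(x,\theta)$ be either $\mathcal R(x,h'(x),\theta)-1/a(x)$ or $H(x,\theta)-m(x)$. It has mean zero in $\theta$, by Lemma 3 in the first case. Put $B=\Phi/|h'|$, so that $|B|\le CN(I)$. The map $x\mapsto B(x,\cdot)$ has variation at most $CN(I)$ in the supremum norm. This follows from (R), (18) and the inequality $\kappa'^{-1}\log(\kappa'/\kappa)\le\kappa^{-1}-\kappa'^{-1}$ for $0<\kappa\le\kappa'$. Now
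$$\int_I\Phi(x,h(x)/\epsilon)\,dx=\int_{h(I)}B\big(h^{-1}(\xi),\xi/\epsilon\big)\,d\xi .$$
Cut $h(I)$ into intervals of length $\epsilon$ and one shorter remainder. On each full interval, freezing the first argument of $B$ gives integral zero. The freezing errors and the remainder add up to at most $C\epsilon N(I)$. Together with (19), this proves (20). ∎

**Proof of Theorem C.** Since $h$ is Lipschitz, $Q=Q(\epsilon)\ge c\epsilon$. By (15) it suffices to prove $d_\epsilon\le CQ$. By (20), any subinterval of a piece where $h'$ has one sign and stays away from zero contributes $O(\epsilon)$.

Consider a piece where $h'$ is monotone, and put $\delta=\epsilon/Q$. There the set $\{|h'|<\delta\}$ is an interval. Its length is at most $2Q$. Otherwise, on a subinterval of length $2Q$ with midpoint $x_0$, we would have $|h-h(x_0)|\le\delta Q=\epsilon$, contrary to the definition of $Q$. So this interval contributes $O(Q)$.

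The rest of the piece consists of at most two intervals with $N(I)\le2/\delta$. By (20), each of their subintervals contributes $O(\epsilon/\delta)=O(Q)$. ∎

## 6. Proof of Theorem D

### Part (i)

The upper bound is Theorem C, since $Q(\epsilon)\le C\epsilon$.

For the lower bound, let $p=\sin\pi x$ and choose $u$ with $u'=p/a$. Put $F=-p'+mu$ and $f=F/g_\epsilon$. Write $\Psi=\Psi_{\gamma_\epsilon}$ and $\zeta(z)=z(b-z)_+$, and set
$$\varphi(x,y)=p(x)\,\zeta(y/\epsilon)\,(\partial_s\Psi)(x/\epsilon,y/\epsilon).$$
Then $|\varphi|+\epsilon|\partial_y\varphi|\le C$. Integrate by parts in $y$ and use the gradient estimate of Theorem C:
$$\langle u_\epsilon-u,\partial_y\varphi\rangle_\epsilon=-\langle\partial_yu_\epsilon,\varphi\rangle_\epsilon=S_\epsilon+O(\epsilon),$$
where
$$S_\epsilon=\int_0^1p(x)^2\int_0^b\zeta(z)\,|\partial_s\Psi(x/\epsilon,z)|^2\,dz\,dx .$$
Thus $S_\epsilon\le C\mathcal E(\epsilon)/\epsilon+C\epsilon$, and it suffices to show $\liminf S_\epsilon>0$.

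Suppose $S_\epsilon\to0$ along a sequence. By (R), $H(x,\cdot)$ is nonconstant for all $x$ in some compact interval $J\subset(0,1)$ of positive length. Averaging over $J$, we find $x_\epsilon\in J$ with
$$\int_{-1}^1\!\int_0^b\zeta(z)\,|\partial_s\Psi(x_\epsilon/\epsilon+s,z)|^2\,dz\,ds\to0 .$$
The second derivatives of $\Psi$ are uniformly bounded for $|z|\le b$. Hence $\frac{d}{ds}r_\epsilon(x_\epsilon+\epsilon s)\to0$ uniformly on $[-1,1]$.

Pass to a subsequence with $x_\epsilon\to x$ and $h(x_\epsilon)/\epsilon\to\theta$ in $\mathbb T$. In (21) with $I=(0,1)$ we have $\omega\le C\epsilon$. By continuity of $\mathcal R$,
$$r_\epsilon(x_\epsilon+\epsilon s)\to\mathcal R\big(x,h'(x),\theta+h'(x)s\big)=\rho_{\gamma_{x,h'(x),\theta}}(s).$$
This limit is constant on $[-1,1]$. By rigidity $H(x,\cdot)$ is constant, a contradiction. ∎

### Part (ii)

By Taylor's formula, $h$ has finitely many critical points, and $h'$ is monotone on one-sided neighbourhoods of each. Moreover $|h'|\ge c\operatorname{dist}(\cdot,\{h'=0\})^{k-1}$ if this set is nonempty. So Theorem C applies with $Q(\epsilon)\le C\epsilon^{1/k}$.

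Put $\eta=\epsilon^{1/k}$ and $\theta_j=h(x_j)/\epsilon$. For fixed $T>1$, consider the windows $W_j=\{x\in(0,1):|x-x_j|<T\eta\}$. Integrals in $t$ below are restricted to a half-line when $x_j$ is an endpoint.

*Step 1: outside the windows.* For every interval $I$ disjoint from the windows,
$$\Big|\int_I(r_\epsilon-1/a)\Big|+\Big|\int_I(g_\epsilon-m)\Big|\le C\eta T^{1-k}+C\epsilon^{1/(k-1)},\tag{22}$$
with $C$ independent of $T$. Indeed, in a fixed small neighbourhood of $x_j$ we use (20) with $N(I)\le C(T\eta)^{1-k}$. Elsewhere all critical points have order at most $k-1$, and the proof of Theorem C gives $O(\epsilon^{1/(k-1)})$.

The tails $|t|>T$ of $\alpha_j$ and $\beta_j$ are $O(T^{1-k})$, uniformly in $\theta$. To see this, substitute $\xi=|t|^k$ and integrate by parts, using that a periodic function of mean zero has a bounded primitive.

*Step 2: inside a window.* We claim that, for fixed $T$,
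$$\frac1\eta\int_{W_j}(r_\epsilon-1/a)\,dx=\int_{|t|<T}\Big(\frac1{H(x_j,\theta_j+c_jt^k)}-\frac1{A(x_j,0)}\Big)dt+o(1),\tag{23}$$
and that the analogous formula holds for $g_\epsilon-m$.

Put
$$e_\delta(\theta)=\sup_{0<|\kappa|\le\delta}|\mathcal R(x_j,\kappa,\theta)-1/H(x_j,\theta)| .$$
At a Lebesgue point $\theta$ of the lower semicontinuous function $H(x_j,\cdot)$, case 2 of Lemma 2 applies to $\gamma_{x_j,\kappa,\theta}$ as $\kappa\to0$. So $e_\delta\to0$ a.e. and in $L^1(\mathbb T)$ as $\delta\to0$. By Lemma 3 and (18), it follows that $1/a(x)\to1/A(x_j,0)$ as $x\to x_j$.

Write $x=x_j+\eta t$. Then $h(x)/\epsilon=\theta_j+\phi_\epsilon(t)$, where $\phi_\epsilon\to c_jt^k$ in $C^1$ on bounded sets. All integrands are bounded, so it suffices to work on $t_0<|t|<T$ for an arbitrary fixed $t_0>0$.

On each of these two intervals, $\operatorname{Var}\log|h'|$ is bounded as $\epsilon\to0$. By (19) and (18), we may replace $r_\epsilon(x)$ by $\mathcal R(x_j,h'(x),\theta_j+\phi_\epsilon(t))$. The error in $L^1(dt)$ is $O(\epsilon/\eta+\eta)=o(1)$.

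The images of $dt$ on $\mathbb T$ under $t\mapsto\theta_j+\phi_\epsilon(t)$ and $t\mapsto\theta_j+c_jt^k$ have densities bounded uniformly for small $\epsilon$. Since $\sup_{W_j}|h'|\to0$ and $e_\delta\to0$ in $L^1$, we may replace $\mathcal R$ by $1/H(x_j,\theta_j+\phi_\epsilon(t))$. Approximating $1/H(x_j,\cdot)$ in $L^1(\mathbb T)$ by continuous functions, we may then replace $\phi_\epsilon(t)$ by $c_jt^k$. This proves (23). For $g_\epsilon-m$, only (R) and this last approximation are needed.

*Step 3: the expansion.* Apply (14) with $(r_1,m_1,F_1)=(r_\epsilon,g_\epsilon,F)$, with $(r_2,m_2)=(1/a,m)$, and with $\|F_2\|_{L^2}\le1$.

The products $p_1p_2$ and $v_1v_2$ are bounded in $H^1(0,1)$. By (22) and integration by parts, the complement of the windows contributes $O(\eta T^{1-k})+o(\eta)$.

On $W_j$, Lemma 4 and the embedding $H^1\subset C^{1/2}$ give, uniformly in $f$ and $F_2$,
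$$p_1p_2=p(x_j)\int\Pi_jF_2+o(1),\qquad v_1v_2=u(x_j)\int\Gamma_jF_2+o(1).$$
Insert (23) and its analogue, divide by $\eta$, and take the supremum over $f$ and $F_2$. Let $\epsilon\to0$, and then $T\to\infty$. This proves (7) with $v_\epsilon$ in place of $u_\epsilon$. Theorem A gives (7) itself, since $\epsilon=o(\eta)$.

*Step 4: sharpness.* Fix $j$ as in the last assertion of the theorem. The integral defining $\beta_j$ converges uniformly in $\theta$. So for $n\ne0$ its $n$th Fourier coefficient is
$$H_n(x_j)\int e^{2\pi inc_jt^k}dt .$$
The integral is nonzero, because for $\mu\neq0$
$$\int_0^\infty\cos(\mu t^k)\,dt=\Gamma(1+1/k)\cos\Big(\frac\pi{2k}\Big)|\mu|^{-1/k}>0 .$$
Hence $\beta_j(\theta_*)\ne0$ for some $\theta_*$. Since $h(x_j)\ne0$, there are $\epsilon_n\to0$ with $h(x_j)/\epsilon_n=\theta_*$ in $\mathbb T$.

Choose $p\in C_c^\infty(0,1)$ vanishing at every $x_i$, and a primitive $u$ of $p/a$, such that $u(x_i)=\delta_{ij}$. This only prescribes the integral of $p/a$ between consecutive points $x_i$. For $F=-p'+mu$ and $f=F/g_{\epsilon_n}$, formula (7) reads
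$$u_{\epsilon_n}-u=-\epsilon_n^{1/k}\beta_j(\theta_*)\,\Gamma_j+o(\epsilon_n^{1/k}).$$
Finally $\Gamma_j\ne0$, because $\int\Gamma_jF=1$. ∎
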